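\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\KO}{KO}
\newcommand{\rest}{\mathbin{\vartriangleright}}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\from}{\colon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\cA}{\mathfrak A}
\newcommand{\cB}{\mathfrak B}
\newcommand{\cC}{\mathfrak C}
\newcommand{\pow}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\rep}{\mathbf{RepAlg}_\infty}
\newcommand{\et}{\mathbf{Et}}
\newcommand{\ston}{\mathbf{StoneanEt}}
\newcommand{\conv}{\mathbf{Conv}}
\newcommand{\atconv}{\mathbf{AtConv}}
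\newcommand{\cpx}{\mathbf{Cpx_q}}
\newcommand{\alg}{\mathbf{Alg}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Difference--restriction algebras with convergent operations]{Difference--restriction algebras with convergent operations: adjunction and completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the discrete adjunction of Borlido and McLean for atomic algebras of partial functions with completely additive, compatibility preserving operators. First we remove atomicity: every representable algebra with such operators has a compatible completion, given by the monad of an adjunction with a category of \'etale spaces. We then replace both conditions on the operators by a weaker one, convergence along directed sets, which accommodates converse, antidomain, override, update, opposite, and maximal iterate. The directed complete algebras are reflective among all representable algebras with convergent operations. On atomic algebras this reflection comes from a discrete adjunction with set quotients carrying a simplicial complex, and the adjunction restricts to a duality. Finally, we show that convergence is optimal. Among the classes of operations that contain the completely additive ones, are specified atom by atom, and are stable under completely additive substitutions, the convergent operations form the largest class with reflective completions.
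\end{abstract}

\maketitle

\section{Introduction}

An algebra of partial functions is a collection of partial functions closed under some chosen operations, such as composition, restriction, or override. There are many useful choices, so one would like a duality theory that treats a small base signature once and then admits further operations uniformly. For algebras of sets this role is played by J\'onsson and Tarski's Boolean algebras with operators \cite{JT}, with discrete duality supplied by Kripke frames \cite{Thomason}.

Borlido and McLean proposed relative complement and domain restriction as the base signature for partial functions \cite{BM1}. The main theorem of \cite{BM2} is an adjunction between algebras of this signature with additional operators and set quotients with additional relations. Its monad is the \emph{compatible completion}, and it restricts to a duality. The theorem has three hypotheses: the algebras are atomic, the operators are completely additive, and the operators preserve compatibility. Its authors ask which non-atomic algebras have a compatible completion \cite[Problem~4.17]{BM2}. They also list standard operations excluded by the other two hypotheses, and suggest extending the theory to some of them \cite[Section~5]{BM2}. The closest subsequent work is by Borlido, Kudryavtseva, and McLean \cite{BKM}, who give a topological adjunction for arbitrary representable algebras. Its monad adds only \emph{finite} compatible joins, and its operators must still be finitely additive and compatibility preserving.

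In this paper we address all three hypotheses. Atomicity can simply be dropped. Every representable algebra has a compatible completion, to which its operators extend (Theorem~\ref{t:completion}), and this completion is the monad of an adjunction that restricts to a duality (Theorem~\ref{t:stonean}).

The other two hypotheses can be replaced by \emph{convergence}: the values of an operation must have limits along directed sets, consistently with the joins that exist. In a complete representation, every operation on Borlido and McLean's list is convergent (Proposition~\ref{p:examples}). Our main result is a discrete adjunction for atomic algebras with arbitrary convergent operations (Theorem~\ref{t:adj}). Its monad is the completion under directed joins, which is the compatible completion whenever finite compatible joins are already present. Without atomicity we still obtain a reflection (Theorem~\ref{t:reflection}), although we give no concrete dual in that generality, and the unit is not always injective (Example~\ref{e:cantor}).

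One might hope for a theorem with no hypothesis on the operations at all. We show that this is impossible, and we locate the boundary. Complete additivity, finite additivity, monotonicity, and convergence are all examples of what we call \emph{types} of operation. Of the types that include complete additivity, convergence is the largest for which completions are reflections (Theorem~\ref{t:largest}). The same theorem shows that the passage from compatible to directed completion is needed.

Several of our tools are classical. Extending completely additive maps by joins is due to Monk \cite{Monk}; see \cite{Holliday} for the associated duality theory. Our compatible completion is an instance of the familiar procedure of gluing compatible families over a complete Boolean algebra. Topological methods for extending arbitrary maps to MacNeille completions appear in \cite{TV}, and completions under directed joins in \cite{KL,ZF}. Convergence combines the alternating chain conditions used for the difference hierarchy on domains \cite{Selivanov} with an interchange of limits in the manner of Grothendieck \cite{Grothendieck}. The dual relations are a finitary relative of neighbourhood frames \cite{Dosen,BBG}.

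\subsubsection*{Structure of paper}
Section~\ref{s:prelim} fixes terminology, states the results we use from \cite{BM1,BM2}, and embeds each representable algebra in a complete Boolean algebra. Section~\ref{s:nonatomic} removes atomicity. Section~\ref{s:convergent} introduces convergent operations and proves the reflection theorem. Section~\ref{s:discrete} gives the discrete adjunction and duality, and Section~\ref{s:optimal} proves optimality.

\section{Algebras of functions}\label{s:prelim}

\begin{definition}
For partial functions $f$ and $g$, let $f-g$ be their set-theoretic difference and $f\rest g$ the restriction of $g$ to $\dom(f)$. A $\{-,\rest\}$-algebra is \defn{representable} if it is isomorphic to a nonempty set of partial functions with these two operations.
\end{definition}

In a representable algebra, $a\cdot b\coloneqq a-(a-b)$ is represented by intersection. It is the meet for an order $\le$ with least element $0$. We say that $a$ \defn{meets} $b$ if $a\cdot b\ne0$, and we write $\sum S$ for a join, when it exists. Each principal downset $a^\downarrow$ is a Boolean algebra, and bounded finite sets have joins. The algebra is \defn{atomic} if each nonzero element lies above an atom. A nonempty family of sets closed under difference becomes a representable algebra on taking $\rest$ to be intersection.

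\begin{theorem}[{\cite[Theorem~5.7]{BM1}}]\label{t:axioms}
A $\{-,\rest\}$-algebra is representable if and only if it satisfies
\begin{gather*}
a-(b-a)=a,\qquad a\cdot b=b\cdot a,\qquad (a-b)-c=(a-c)-b,\\
(a\rest c)\cdot(b\rest c)=(a\rest b)\rest c,\qquad (a\cdot b)\rest a=a\cdot b.
\end{gather*}
\end{theorem}

Elements $a,b$ are \defn{compatible} if $a\rest b=b\rest a$, that is, if they agree as functions wherever both are defined. Both sides then equal $a\cdot b$. An algebra is \defn{compatibly complete} if every pairwise-compatible subset has a join, and has \defn{finite compatible joins} if this holds for finite subsets. It is \defn{directed complete} if every directed subset has a join. (Directed sets are nonempty.) Compatibly complete algebras are directed complete. A \defn{compatible completion} is an embedding, with join-dense image, into a compatibly complete representable algebra.

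A map of several arguments is \defn{completely additive} if it preserves all existing joins, including the empty one, in each argument separately. A homomorphism is \defn{complete} if it is completely additive. An operation is \defn{compatibility preserving} if it takes coordinatewise compatible tuples to compatible elements. Throughout, $\sigma$ is a set of additional operation symbols of finite arity.

A \defn{set quotient} is a surjection $\pi\from X\twoheadrightarrow X_0$. By a \defn{section} we mean a subset of $X$ on which $\pi$ is injective. The sections form a representable algebra $\Sec(\pi)$ under difference and $U\rest V\coloneqq\pi^{-1}(\pi[U])\cap V$. A \defn{morphism of set quotients} from $\pi$ to $\rho\from Y\twoheadrightarrow Y_0$ is a partial function $\varphi\from X\rightharpoonup Y$ that maps each nonempty intersection of $\dom(\varphi)$ with a fibre of $\pi$ bijectively onto a fibre of $\rho$. For an atomic representable $\cA$, let $\pi_\cA$ be the quotient of the set $\At(\cA)$ of atoms that identifies $x$ and $y$ when $x\rest y=y$. Without operators, the adjunction of Borlido and McLean reads as follows.

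\begin{theorem}[{\cite[Theorems~3.9 and~4.12]{BM2}}]\label{t:BM}
Let $\cA$ be atomic and representable. Identifying each element with the set of atoms below it makes $\cA$ a subalgebra of $\Sec(\pi_\cA)$. For each set quotient $\pi$, the assignment $\varphi\mapsto(a\mapsto\varphi^{-1}(a))$ is a bijection from morphisms $\pi\to\pi_\cA$ to complete homomorphisms $\cA\to\Sec(\pi)$.
\end{theorem}

We need a substitute for $\pow(\At(\cA))$ when $\cA$ is representable but not necessarily atomic. If $a\not\le b$, then $a-b$ is a nonzero element below $a$ that does not meet $b$. So $\cA\setminus\{0\}$ is a separative poset, and is therefore a dense subset of a complete Boolean algebra, unique up to isomorphism \cite[Theorem~14.10]{Jech}.

\begin{definition}
This complete Boolean algebra is the \defn{envelope} $E(\cA)$ of $\cA$. We regard $\cA$ as a subset of it, and write $\bigvee$, $\bigwedge$, $\neg$, and $\top$ for its joins, meets, complement, and top.
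\end{definition}

Each $e\in E(\cA)$ is the join of the members of $\cA$ below it. Comparing lower bounds in $\cA$ gives $a\cdot b=a\wedge b$ and $a-b=a\wedge\neg b$. We use the last equation to define $-$ on all of $E(\cA)$. If $\cA$ is atomic then $E(\cA)=\pow(\At(\cA))$.

\begin{lemma}\label{l:envelope}
Let $\cA$ and $\cB$ be representable algebras and $E$ a complete Boolean algebra.
\begin{enumerate}[(a)]
\item\label{i:joins} For an upper bound $a\in\cA$ of $S\subseteq\cA$, the following are equivalent: $a=\sum S$; every nonzero $y\in\cA$ below $a$ meets a member of $S$; $a=\bigvee S$.
\item\label{i:monk} Each completely additive $f\from\cA^n\to E$ has a unique completely additive extension $\bar f\from E(\cA)^n\to E$, namely
\begin{equation}\label{e:monk}
\bar f(e_1,\dots,e_n)=\bigvee\{f(a_1,\dots,a_n)\mid a_i\in\cA,\ a_i\le e_i\}.
\end{equation}
\item\label{i:hom} If $h\from\cA\to\cB$ is a complete homomorphism, then $\bar h\from E(\cA)\to E(\cB)$ preserves joins, differences, and nonempty meets.
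\item\label{i:rest} The operation $\rest$ is completely additive.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{i:joins}: if a nonzero $y\le a$ meets no member of $S$, then $a-y$ is a smaller upper bound. So the first condition implies the second. The second implies the third by density, and the third clearly implies the first.

For \ref{i:monk}: uniqueness follows from density, and $\bar f$ is an order-preserving extension of $f$. If $a\in\cA$ and $a\le\bigvee T$, then by \ref{i:joins}
\begin{equation}\label{e:refine}
a=\sum\{x\in\cA\mid x\le a\wedge t\text{ for some }t\in T\}.
\end{equation}
Applying $f$, with the other arguments fixed, shows that $\bar f(\dots,\bigvee T,\dots)\le\bigvee_{t\in T}\bar f(\dots,t,\dots)$, as required.

For \ref{i:hom}: by distributivity, $\bar h(e)\wedge\bar h(e')$ is the join of the elements $h(a\cdot a')$ with $a\le e$ and $a'\le e'$, which is $\bar h(e\wedge e')$. Thus $\bar h$ is a join-preserving Boolean homomorphism into $\bar h(\top)^\downarrow$.

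For \ref{i:rest}: let $s=\sum S$. If $0\ne y\le s\rest b$, then $y\rest s$ is nonzero, so meets some $x\in S$, and then $y$ meets $x\rest b$. If $0\ne y\le b\rest s$, then $y$ meets some $x\in S$, and hence meets $b\rest x$. Now apply~\ref{i:joins}.
\end{proof}

We keep the symbol $\rest$ for its extension to $E(\cA)$. By the uniqueness in \ref{i:monk}, each map $\bar h$ in \ref{i:hom} preserves $\rest$, and likewise the extension of any other completely additive operation preserved by $h$.

\section{Compatible completion and adjunction without atomicity}\label{s:nonatomic}

In this section we retain the operators of \cite{BM2} and allow all representable algebras.

\begin{definition}
The objects of $\rep(\sigma)$ are the representable algebras equipped with completely additive, compatibility preserving interpretations of the symbols of $\sigma$. The morphisms are the complete homomorphisms.
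\end{definition}

\subsection{The completion}
For a representable $\cA$, put
\[\cA^c\coloneqq\{e\in E(\cA)\mid\text{the members of $\cA$ below $e$ are pairwise compatible}\}.\]
This is a downset containing $\cA$. Since $e\rest e'\le e'$, it is closed under $-$ and $\rest$.

\begin{theorem}\label{t:completion}
For every representable algebra $\cA$, the inclusion $\cA\hookrightarrow\cA^c$ is a compatible completion. If $\cA$ belongs to $\rep(\sigma)$, then so does $\cA^c$ with the operations $\bar\Omega$, and the inclusion is the reflection of $\cA$ into the full subcategory of compatibly complete algebras.
\end{theorem}

\begin{proof}
Suppose $S\subseteq\cA$ is pairwise compatible and $a,b\in\cA$ lie below $\bigvee S$. Then $a=\bigvee_{s\in S}a\cdot s$, and similarly for $b$, so
\[a\rest b=\bigvee_{s,s'\in S}(a\cdot s)\rest(b\cdot s')=\bigvee_{s,s'\in S}(b\cdot s')\rest(a\cdot s)=b\rest a.\]
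Hence $\cA^c$ consists precisely of the joins in $E(\cA)$ of pairwise-compatible subsets of $\cA$. In particular $\cA^c=\cA$ when $\cA$ is compatibly complete.

We check the equations of Theorem~\ref{t:axioms}. The first three hold in every Boolean algebra. The equation $(a\rest c)\cdot(b\rest d)=(a\rest b)\rest(c\cdot d)$ holds in $\cA$, and both its sides are completely additive on $E(\cA)$. It therefore holds in $E(\cA)$, which gives the fourth equation. For the fifth, let $e'\le e\in\cA^c$. Any $a\le e'$ and $b\le e$ in $\cA$ are compatible, so $e'\rest e$ is the join of the elements $a\cdot b$, which is $e'$. Thus $\cA^c$ is representable. Its envelope is $E(\cA)$.

If $T\subseteq\cA^c$ is pairwise compatible, then so is the set of members of $\cA$ lying below some member of $T$. Hence $\bigvee T\in\cA^c$. As $\cA$ is join dense in $\cA^c$, we have a compatible completion, and the inclusion is complete by Lemma~\ref{l:envelope}\ref{i:joins}.

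If $\Omega$ is completely additive and compatibility preserving, and $e_1,\dots,e_n\in\cA^c$, then \eqref{e:monk} expresses $\bar\Omega(e_1,\dots,e_n)$ as the join of a pairwise-compatible set. So $\bar\Omega$ is a completely additive operation on $\cA^c$. It preserves compatibility because it preserves order and compatible elements of $\cA^c$ have an upper bound.

Finally, let $h\from\cA\to\cB$ be a morphism with $\cB$ compatibly complete. Since $h$ preserves compatibility, $\bar h$ maps $\cA^c$ into $\cB^c=\cB$. This gives a morphism extending $h$, which is unique by join density.
\end{proof}

The first sentence of the theorem answers \cite[Problem~4.17]{BM2}. It also makes the three descriptions of completions in \cite[Proposition~4.16]{BM2} equivalent for every representable algebra.

\subsection{The adjunction}
Let $\et$ be the category of surjective local homeomorphisms $\pi\from X\twoheadrightarrow X_0$ between locally compact zero-dimensional Hausdorff spaces. Its morphisms are the morphisms of set quotients under which preimages of open sets are open and preimages of compact sets are compact. Let $\KO(\pi)$ be the subalgebra of $\Sec(\pi)$ consisting of the compact open sections. We use the following result of \cite[Section~4]{BKM}: the assignments $\pi\mapsto\KO(\pi)$ and $\varphi\mapsto\varphi^{-1}$ form a duality between $\et$ and the category of representable algebras with finite compatible joins and all homomorphisms.

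For $R\subseteq X^{n+1}$, we write $R(U_1,\dots,U_n)$ for the set of $x$ such that $Rx_1\dots x_nx$ holds for some $x_i\in U_i$.

\begin{definition}
An object of $\ston(\sigma)$ is an object of $\et$ with a closed relation $R\subseteq X^{n+1}$ for each $n$-ary symbol of $\sigma$, such that:
\begin{enumerate}[label=(S.\arabic*)]
\item\label{S1} the closure $\overline U$ of each open section $U$ is a compact open section;
\item\label{S2} if $U_1,\dots,U_n$ are open sections, then $R(U_1,\dots,U_n)$ is an open section with closure $R(\overline{U_1},\dots,\overline{U_n})$.
\end{enumerate}
A morphism is a morphism $\varphi\from X\rightharpoonup Y$ of $\et$ that is an open map and satisfies
\begin{equation}\label{e:backforth}
\varphi^{-1}(R_Y(V_1,\dots,V_n))=R_X(\varphi^{-1}(V_1),\dots,\varphi^{-1}(V_n))
\end{equation}
for each pair $R_X,R_Y$ of corresponding relations and all singletons $V_1,\dots,V_n$.
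\end{definition}

The two inclusions in \eqref{e:backforth} are the back and reverse forth conditions of \cite{BM2}.

\begin{theorem}\label{t:stonean}
The functor $\KO\from\ston(\sigma)^{\op}\to\rep(\sigma)$, which interprets each symbol by taking images under its relation, has a left adjoint. The unit is the compatible completion, and the adjunction restricts to a duality between $\ston(\sigma)$ and the compatibly complete algebras of $\rep(\sigma)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:completion} it suffices to establish the duality. For this we identify the required objects, operations, and morphisms within the duality for $\et$. The arguments about relations follow \cite{JT}.

By Lemma~\ref{l:envelope}\ref{i:joins}, an element $V$ of $\KO(\pi)$ is the join of $S$ exactly when $V=\overline{\bigcup S}$. The open sections are the unions of pairwise-compatible subsets of $\KO(\pi)$. So \ref{S1} says that $\KO(\pi)$ is compatibly complete. We assume it from now on.

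A relation satisfying \ref{S2} therefore induces a completely additive operation on $\KO(\pi)$, necessarily compatibility preserving. A closed relation is determined by this operation, because the compact open sections form a basis. Conversely, given a completely additive $\Omega$, let $Rx_1\dots x_nx$ hold when $x\in\Omega(V_1,\dots,V_n)$ for all $V_i\in\KO(\pi)$ with $x_i\in V_i$. This relation is closed, and $R(V_1,\dots,V_n)\subseteq\Omega(V_1,\dots,V_n)$. Suppose $x\notin R(V_1,\dots,V_n)$. By compactness, $V_1\times\dots\times V_n$ is covered by finitely many products of compact open sections on which the value of $\Omega$ omits $x$. Refining this cover to a product of finite partitions, and using additivity, gives $x\notin\Omega(V_1,\dots,V_n)$. Thus $R$ induces $\Omega$. Condition \ref{S2} follows from complete additivity on writing each $U_i$ as a union of compact open sets.

Now let $\varphi\from X\rightharpoonup Y$ be a morphism of $\et$. The homomorphism $\varphi^{-1}$ is complete exactly when $\varphi^{-1}(\overline U)=\overline{\varphi^{-1}(U)}$ for every open section $U$. The inclusion $\supseteq$ always holds, as the left side is compact, and $\subseteq$ holds if $\varphi$ is open. Conversely, suppose $\varphi^{-1}$ is complete. Take a compact open section $V\subseteq Y$ and a compact open $W\subseteq\varphi^{-1}(V)$, and put $U=V\setminus\varphi[W]$. Then $W$ is disjoint from $\varphi^{-1}(U)$, hence from its closure $\varphi^{-1}(\overline U)$. So $\varphi[W]=V\setminus\overline U$ is open. Such sets $W$ form a basis for $\dom(\varphi)$, so $\varphi$ is open.

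Lastly, $\varphi^{-1}$ preserves an operation exactly when \eqref{e:backforth} holds for compact open sections. This follows from the singleton case by taking unions. For the converse, intersect both sides over all compact open sections $V_i$ containing given points $y_i$. As $R_Y$ is closed, the left side becomes $\varphi^{-1}(R_Y(\{y_1\},\dots,\{y_n\}))$. As $R_X$ is closed and the sets $\varphi^{-1}(V_i)$ are compact and downward directed, the right side becomes $R_X(\varphi^{-1}(\{y_1\}),\dots,\varphi^{-1}(\{y_n\}))$.
\end{proof}

For atomic $\cA$ we have $\cA^c=\Sec(\pi_\cA)$. So on atomic algebras this adjunction is equivalent to that of \cite[Theorem~5.6]{BM2}, whose set quotients are recovered by taking isolated points.

\section{Convergent operations and directed completion}\label{s:convergent}

We now turn to operations that need not be additive, or even order preserving. Such an operation may carry no information about a finite join that is missing from the algebra.

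\begin{example}\label{e:opposite}
The \defn{opposite} $f^{\op}$ of a partial function $f$ consists of the pairs $(v,u)$ such that $u$ is the unique preimage of $v$ under $f$. Let $g=\{(0,0)\}$, $f_1=\{(1,0),(2,0)\}$, and $f_2=\{(1,3),(2,3)\}$. The two algebras $\{\emptyset,f_i,g\}$ are closed under $-$, $\rest$, and opposite, and are isomorphic. Their compatible completions $\{\emptyset,f_i,g,f_i\cup g\}$ are also closed under opposite. They are not isomorphic, since $(f_1\cup g)^{\op}=\emptyset$ and $(f_2\cup g)^{\op}=g$.
\end{example}

We therefore add directed joins only.

\begin{definition}
The \defn{directed completion} $\cA^d$ of a representable algebra $\cA$ is the least subset of $E(\cA)$ that contains $\cA$ and is closed under directed joins.
\end{definition}

\begin{lemma}\label{l:directed}
The set $\cA^d$ is a downset of $E(\cA)$ and a directed complete subalgebra of $\cA^c$. If $\cA$ has finite compatible joins, then $\cA^d=\cA^c$. If $\cA$ is atomic, then $\cA^d$ consists of the sets of atoms all of whose finite subsets belong to $\cA$.
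\end{lemma}

\begin{proof}
If $e\le a\in\cA$, the members of $\cA$ below $e$ form a directed set, so $e\in\cA^d$. If $e\le\bigvee T$ with $T$ directed, then $e$ is the directed join of the elements $e\wedge t$. So the set of $c$ with $c^\downarrow\subseteq\cA^d$ contains $\cA$ and is closed under directed joins, which shows that $\cA^d$ is a downset. It lies in $\cA^c$, which is closed under directed joins, and is therefore a subalgebra.

If $\cA$ has finite compatible joins, the members of $\cA$ below any $c\in\cA^c$ form a directed set. In the atomic case, the family described contains $\cA$ and is closed under directed unions, and each of its members is the directed union of its finite subsets.
\end{proof}

Treating one coordinate at a time gives an \emph{induction principle}: a subset of $(\cA^d)^n$ that contains $\cA^n$ and is closed under directed joins in each coordinate is the whole of $(\cA^d)^n$.

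\subsection{Convergence}
Let $D$ be directed, let $E$ be a complete Boolean algebra, and let $f\from D\to E$. If
\[\bigvee_{d\in D}\ \bigwedge_{d'\ge d}f(d')=\bigwedge_{d\in D}\ \bigvee_{d'\ge d}f(d'),\]
we call this element the \defn{limit} $\lim_{d\in D}f(d)$. When $E$ is a powerset, the limit exists exactly when, for each point, membership in $f(d)$ is eventually constant. The following standard facts follow from the definition and the infinite distributive laws.
\begin{enumerate}[label=(L.\arabic*)]
\item\label{L1} Limits commute with $\wedge$, $\vee$, and $\neg$. An order-preserving $f$ has limit $\bigvee f[D]$.
\item\label{L2} Maps preserving joins and nonempty meets preserve limits.
\item\label{L3} A downset closed under directed joins is closed under limits.
\item\label{L4} If $f$ has a limit and $u\from D'\to D$ is an order-preserving map of directed sets with cofinal image, then $f\circ u$ has the same limit.
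\end{enumerate}

\begin{definition}\label{d:convergent}
Let $\cA$ be representable. A map $f\from\cA^n\to E$ is \defn{convergent} if the following hold for all directed $D_1,\dots,D_n\subseteq\cA$.
\begin{enumerate}[label=(C.\arabic*)]
\item\label{C1} The iterated limits of $f(d_1,\dots,d_n)$ over $d_i\in D_i$ exist in all $n!$ orders and have a common value, which we denote by $f\langle D_1,\dots,D_n\rangle$.
\item\label{C2} If every $\sum D_i$ exists, then $f\langle D_1,\dots,D_n\rangle=f(\sum D_1,\dots,\sum D_n)$.
\end{enumerate}
An operation on $\cA$ is convergent if it is convergent as a map into $E(\cA)$. The category $\conv(\sigma)$ consists of the representable algebras with convergent interpretations of the symbols of $\sigma$, and their complete homomorphisms. The full subcategory of atomic algebras is $\atconv(\sigma)$.
\end{definition}

If $\cA$ is directed complete, convergence just says that
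\begin{equation}\label{e:continuous}
f(\dots,\textstyle\sum D,\dots)=\displaystyle\lim_{d\in D}f(\dots,d,\dots)
\end{equation}
in each argument, for every directed $D$. By \ref{L4}, convergence survives substituting, in each argument, a map that preserves existing directed joins. By \ref{L2}, it survives composition with a map $\bar h$ on the output.

Call $f$ \defn{Scott continuous} if it preserves existing directed joins in each argument, and \defn{constructible} if it is a finite pointwise Boolean combination of Scott continuous maps into $E$. By \ref{L1}, we have
\[\text{completely additive}\implies\text{Scott continuous}\implies\text{constructible}\implies\text{convergent}.\]

The next result covers every operation listed in \cite[Section~5]{BM2} as falling outside the theory there. We write $f\compo g$ for composition with $f$ applied first, and $\D(f)$ and $\R(f)$ for the identity functions on the domain and range of $f$. The \defn{antidomain} $\A(f)$ and the \defn{antirange} are their complements in the identity function. \defn{Antidomain restriction} is $g-(f\rest g)$, and \defn{antirange restriction} is $f-(f\compo\R(g))$. \defn{Override} is $f\cup(g-(f\rest g))$, and \defn{update} is $(f\rest g)\cup(f-(g\rest f))$. The \defn{maximal iterate} of $f$ is $\bigcup_{k\ge0}f^k\compo\A(f)$.

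\begin{proposition}\label{p:examples}
Let $\cA$ be a $\{-,\rest\}$-algebra of partial functions on a set. Suppose that either
\begin{enumerate}[(a)]
\item\label{i:unions} $\cA$ is atomic and every join existing in $\cA$ is a union, or
\item\label{i:range} $\cA$ is closed under composition, antidomain, and range.
\end{enumerate}
Then each of the following operations is constructible, provided $\cA$ is closed under it: converse, antidomain, antirange, antidomain restriction, antirange restriction, override, update, opposite, and maximal iterate.
\end{proposition}

\begin{proof}
Assume \ref{i:unions}. Choose a pair $(u,v)$ in each atom $x$, so that $x\le f$ if and only if $(u,v)\in f$. Consider a condition on $u,v,f,g$ that holds exactly when it holds with $f,g$ replaced by some finite subfunctions. Since joins are unions, the set of atoms whose chosen pair satisfies the condition is a Scott continuous function of $f$ and $g$. For each listed operation, membership of $(u,v)$ in its value is a Boolean combination of such conditions. For opposite, we require $(v,u)\in f$ and that there is no $v'\ne v$ with $(v',u)\in f$. For maximal iterate, we require $v=f^k(u)$ for some $k$, and $v\notin\dom(f)$. The other cases can be read from the definitions.

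Assume \ref{i:range}. We first show that composition, $\D=\A\circ\A$, and $\R$ are completely additive. Let $t(x)$ be one of $x\compo b$, $b\compo x$, $\D(x)$, and $\R(x)$. Let $s=\sum S$ and $0\ne y\le t(s)$. Put, respectively,
\[z=y\rest s,\qquad z=\R(y\rest b)\rest s,\qquad z=y\rest s,\qquad z=s\compo y.\]
Then $0\ne z\le s$, so $z$ meets some $x\in S$, and for this $x$ the element $y$ meets $t(x)$. So Lemma~\ref{l:envelope}\ref{i:joins} applies.

Converse is an order automorphism. Any union of members of $\cA$ that belongs to $\cA$ is their join in $E(\cA)$. The definitions now settle every case but the last two. The maximal iterate of $f$ is $\bigvee_kf^k-\bigvee_k(f^k\compo\D(f))$, a difference of Scott continuous maps.

For opposite, put
\[J(f)=\bigvee\{g^{\op}\mid g\in\cA\text{ is injective and }g\le f\},\qquad M(f)=\R(f)-\D(f^{\op}).\]
So $M(f)$ is the identity on the points with at least two preimages. We have $f^{\op}=J(f)-(M(f)\rest\top)$. Indeed, $f^{\op}$ is one of the terms of $J(f)$ and is disjoint from every $M(f)\rest a$, while each term $g^{\op}$ satisfies $g^{\op}-(M(f)\rest g^{\op})\le f^{\op}$. It remains to see that the order-preserving maps $J$ and $M$ preserve a directed join $s=\sum D$.

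If $g\le s$ is injective, then $g=\sum_{d\in D}g\cdot d$, and opposite is an order isomorphism from $g^\downarrow$ to $(g^{\op})^\downarrow$. Hence $g^{\op}\le\bigvee J[D]$, which deals with $J$. For $M$, let $0\ne y\le M(s)$, and choose $d\in D$ with $y'\coloneqq y\cdot\R(d)\ne0$. If $y'$ does not meet $M(d)$, then $(s-d)\compo y'$ is nonzero and so meets some $d'\ge d$ in $D$. Then $y'$ meets $M(d')$. In either case $y$ meets a member of $M[D]$, as required.
\end{proof}

\subsection{Extending the operations}

\begin{proposition}\label{p:extension}
A convergent map $f\from\cA^n\to E$ has at most one convergent extension $\hat f$ to $(\cA^d)^n$. It has one if $\cA$ is atomic, if $\cA$ has finite compatible joins, or if $f$ is constructible. If $E=E(\cA)$ and $f$ takes values in $\cA^d$, then so does $\hat f$.
\end{proposition}

\begin{proof}
The first and last assertions follow from the induction principle, \eqref{e:continuous}, and \ref{L3}.

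For constructible maps, \ref{L1} reduces existence to the Scott continuous case. There we define $\hat f$ by \eqref{e:monk}. When $T$ is directed, so is the set in \eqref{e:refine}, and the proof of Lemma~\ref{l:envelope}\ref{i:monk} shows that $\hat f$ is Scott continuous.

We treat the other two cases together. Let $\cA_0$ be $\cA$ if $\cA$ has finite compatible joins, and otherwise the set of members of $\cA$ that are finite joins of atoms. For $c\in\cA^d$, put $I(c)=\{a\in\cA_0\mid a\le c\}$. By Lemma~\ref{l:directed}, this is a directed downset of $\cA$ with join $c$. Define
\[\hat f(c_1,\dots,c_n)\coloneqq f\langle I(c_1),\dots,I(c_n)\rangle.\]
This extends $f$ by \ref{C2}. We must prove \eqref{e:continuous}.

First suppose $n=1$. Let $T\subseteq\cA^d$ be directed, with join $c$. Then $D=\bigcup_{t\in T}I(t)$ is a directed downset of $\cA$ with join $c$, although it may be smaller than $I(c)$. For $d\in D$, let $l(d)$ and $r(d)$ be the meet and join of $\{f(x)\mid d\le x\in D\}$. We claim that
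\begin{equation}\label{e:sandwich}
l(d)\le\hat f(e)\le r(d)\qquad\text{whenever $e\in\cA^d$ and $d\le e\le c$.}
\end{equation}
If $e\in\cA$, then $\{x\cdot e\mid d\le x\in D\}$ is a directed subset of $D$ lying above $d$, with join $e$. So \eqref{e:sandwich} follows from \ref{C2}. For general $e$, we have $d\in I(e)$, so $\hat f(e)$ is a limit of values $f(a)$ with $d\le a\le c$. This proves the claim.

Thus for each $d\in D$, the interval from $l(d)$ to $r(d)$ contains $\hat f(c)$ and eventually contains $\hat f(t)$ as $t$ runs through $T$. By \ref{C1} we have $\bigvee_dl(d)=\bigwedge_dr(d)$. Hence $\lim_{t\in T}\hat f(t)=\hat f(c)$.

For general $n$, fix all the $c_j$ except $c_i$, and for $a\in\cA$ put
\[g(a)=f\langle I(c_1),\dots,\{a\},\dots,I(c_n)\rangle.\]
Let $D\subseteq\cA$ be directed, and consider $f\langle I(c_1),\dots,D,\dots,I(c_n)\rangle$. Taking the limit over $D$ outermost shows that this is $\lim_{d\in D}g(d)$. If $\sum D$ exists, taking it innermost shows that it is $g(\sum D)$. So $g$ is convergent. Since $\hat g(c_i)=\hat f(c_1,\dots,c_n)$, the unary case gives \eqref{e:continuous} in argument $i$.
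\end{proof}

\begin{theorem}\label{t:reflection}
The directed complete algebras form a reflective subcategory of $\conv(\sigma)$. The reflection of $\cA$ is the inclusion $\cA\hookrightarrow\cA^d$ if $\cA$ is atomic or all its operations are constructible. If $\cA$ has finite compatible joins, the reflection is the compatible completion $\cA\hookrightarrow\cA^d=\cA^c$.
\end{theorem}

\begin{proof}
Let $h\from\cA\to\cB$ be a morphism with $\cB$ directed complete. By the induction principle, $\cB_h\coloneqq\bar h[\cA^d]$ is contained in $\cB$.

In the three special cases, Proposition~\ref{p:extension} makes $\cA^d$ an object of $\conv(\sigma)$. The maps $\bar h(\hat\Omega(c_1,\dots,c_n))$ and $\Omega^\cB(\bar h(c_1),\dots,\bar h(c_n))$ are convergent on $(\cA^d)^n$ and agree on $\cA^n$, so they are equal. Thus $\bar h$ gives a morphism $\cA^d\to\cB$ extending $h$, unique by join density.

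For the general case, let $N=\bar h[E(\cA)]$. This is a complete Boolean algebra whose joins and nonempty meets, and hence limits, agree with those of $E(\cB)$. If $k$ is the largest element with $\bar h(k)=0$, then $\bar h$ restricts to an isomorphism $(\neg k)^\downarrow\to N$ taking $\cA^d\cap(\neg k)^\downarrow$ onto $\cB_h$. So $\cB_h$ is a downset of $N$ closed under directed joins. It is closed under $-$ and $\rest$. By \ref{L3} and the induction principle, it contains $\Omega^\cB(\bar h(c_1),\dots,\bar h(c_n))$ for all $c_i\in\cA^d$. Since $h[\cA]$ is join dense in $N$, the envelope of $\cB_h$ is $N$. It follows that $\cB_h$ is a directed complete object of $\conv(\sigma)$, and that $h$ factors as morphisms $\cA\to\cB_h\hookrightarrow\cB$. Note that $|\cB_h|\le|E(\cA)|$.

Now choose a set of representatives $h_j\from\cA\to\cB_j$, up to isomorphism, of the morphisms into directed complete objects of cardinality at most $|E(\cA)|$. Their product $\cC$ has envelope $\prod_jE(\cB_j)$, in which joins and limits are computed coordinatewise. So $\cC$ is a directed complete object, and the projections and the induced map $p\from\cA\to\cC$ are morphisms. By the previous paragraph, every morphism from $\cA$ to a directed complete object factors through some $h_j$, hence through $\cA\to\cC_p$. The factorisation is unique because $p[\cA]$ is join dense in $\cC_p$.
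\end{proof}

Outside the three special cases, the reflection need not be injective.

\begin{example}\label{e:cantor}
Let $q_0,q_1,\dots$ be a dense sequence in the Cantor space $Q$. For a nonempty compact open $a\subseteq\mathbb N\times Q$, let $m(a)$ be the largest first coordinate occurring in $a$, and put $m(\emptyset)=0$. Let $\cA$ consist of the compact open sets $a$ containing no point $(i,q_j)$ with $j<m(a)$. This family is closed under compact open subsets, so is a representable algebra. Put $z=\{0\}\times Q$, and let $\Omega(a)$ be $z$ if $m(a)$ is even and $\emptyset$ otherwise.

A nonempty $a\in\cA$ contains some $(i,q_j)$, and then $m(b)\le j$ for every $b\ge a$. Hence $m$ is eventually constant on each directed set $D$. If $\sum D$ exists, then $\bigcup D$ is dense in it, so the eventual value is $m(\sum D)$. Thus $\Omega$ is convergent.

Let $D_k\subseteq\cA$ be the directed set of compact open subsets of $\{0,\dots,k\}\times(Q\setminus\{q_j\mid j<k\})$. As finite sets are nowhere dense, the elements $\bigvee D_k$ increase with $k$. So for any morphism $h$ into a directed complete object, the elements $b_k=\sum h[D_k]$ increase too. But $\Omega(b_k)=\lim_{d\in D_k}h(\Omega(d))$ alternates between $h(z)$ and $0$. Convergence forces $h(z)=0$.
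\end{example}

\section{Discrete adjunction for algebras with convergent operations}\label{s:discrete}

For atomic algebras we can realise the reflection by a discrete adjunction. The dual of an algebra records which finite sets of atoms have a join, and what the operations do on those joins.

A \defn{complex} on a set quotient $\pi\from X\twoheadrightarrow X_0$ is a family $K$ of finite sections, called \defn{faces}, that is closed under subsets and contains $\emptyset$ and all singletons. Then $K$ is an atomic subalgebra of $\Sec(\pi)$ with envelope $\pow(X)$. By Lemma~\ref{l:directed}, $K^d$ is the subalgebra of $\Sec(\pi)$ consisting of the sets all of whose finite subsets are faces.

\begin{definition}
A relation $R\subseteq K^n\times X$ is \defn{admissible} if the following hold.
\begin{enumerate}[label=(R.\arabic*)]
\item\label{R1} For all faces $s_1,\dots,s_n$, the set $R(s_1,\dots,s_n)\coloneqq\{x\mid Rs_1\dots s_nx\}$ belongs to $K^d$.
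\item\label{R2} For every $x\in X$ and all sequences of faces $s_i^0\subseteq s_i^1\subseteq\cdots$, the truth value of $Rs_1^{m_1}\dots s_n^{m_n}x$ has iterated limits as $m_1,\dots,m_n\to\infty$ in every order, and these limits are equal.
\end{enumerate}
A \defn{simplicial quotient} is a set quotient together with a complex and an admissible relation $R\subseteq K^n\times X$ for each $n$-ary symbol of $\sigma$.
\end{definition}

For $n=1$, condition \ref{R2} says that the truth value of $Rsx$ changes only finitely often along any increasing sequence of faces $s$.

\subsection{From simplicial quotients to algebras}

\begin{lemma}\label{l:admissible}
An admissible relation, regarded as a map $K^n\to\pow(X)$, is convergent.
\end{lemma}

\begin{proof}
A directed subset of $K$ with a join is finite and contains that join, so \ref{C2} is automatic. Suppose \ref{C1} fails for $D_1,\dots,D_n$. Limits in $\pow(X)$ are pointwise, so it fails for the truth value $t$ of $Rs_1\dots s_nx$, for some fixed $x$. As $t$ is two-valued, this failure is a first-order property of $(D_1,\dots,D_n,\subseteq,t)$. By the L\"owenheim--Skolem theorem we may take the $D_i$ countable, so each has a cofinal increasing sequence.

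If all the iterated limits exist but two differ, these sequences violate \ref{R2}, by \ref{L4}. Otherwise, choose a nonexistent iterated limit over as few variables as possible, the remaining variables being fixed. Its inner limits exist, and define a function of the outermost variable that takes both truth values cofinally. For that variable choose an increasing sequence on which the values alternate. Use cofinal sequences for the inner variables and constant sequences for the fixed ones. Again \ref{R2} is violated.
\end{proof}

By \ref{R1} and Proposition~\ref{p:extension}, an admissible $R$ extends uniquely to a convergent operation $\hat R$ on $K^d$. Explicitly,
\[\hat R(U_1,\dots,U_n)=\lim_{s_1\subseteq U_1}\cdots\lim_{s_n\subseteq U_n}R(s_1,\dots,s_n),\]
with the limits taken over finite subsets. For a simplicial quotient $\cX$, we let $G(\cX)$ be $K^d$ with these operations. It is a directed complete object of $\atconv(\sigma)$.

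\subsection{From algebras to simplicial quotients}
Let $\cA$ be an object of $\atconv(\sigma)$, with its elements viewed as sets of atoms. We let $F(\cA)$ consist of $\pi_\cA$, the complex $K_\cA$ of finite members of $\cA$, and the relations
\[R_\Omega s_1\dots s_nx\iff x\in\Omega(s_1,\dots,s_n).\]
Condition \ref{R1} holds because $K_\cA^d=\cA^d$, and \ref{R2} follows from \ref{C1}. Both $\hat\Omega$ and $\hat R_\Omega$ are convergent operations on $K_\cA^d$ extending $R_\Omega$, so they are equal. Hence
\begin{equation}\label{e:GF}
GF(\cA)=\cA^d
\end{equation}
as algebras of the full signature. In the other direction, identifying points with singletons identifies $\cX$ with $FG(\cX)$.

\begin{definition}
Let $\cX$ and $\cY$ be simplicial quotients, with complexes $K$ and $L$. A \defn{morphism} $\cX\to\cY$ is a morphism $\varphi$ of the underlying set quotients such that:
\begin{enumerate}[label=(M.\arabic*)]
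\item\label{M1} if $s\subseteq\dom(\varphi)$ is finite and $\varphi[s]\in L$, then $s\in K$;
\item\label{M2} for corresponding relations $R_X,R_Y$ and all $s_1,\dots,s_n\in L$,
\[\varphi^{-1}(R_Y(s_1,\dots,s_n))=\hat R_X(\varphi^{-1}(s_1),\dots,\varphi^{-1}(s_n)).\]
\end{enumerate}
\end{definition}

Condition \ref{M1} ensures that $\varphi^{-1}$ maps $L^d$ into $K^d$, so \ref{M2} makes sense.

\begin{lemma}\label{l:universal}
For $\cA$ in $\atconv(\sigma)$ and a simplicial quotient $\cX$, taking inverse images gives a bijection from the morphisms $\cX\to F(\cA)$ to the morphisms $\cA\to G(\cX)$.
\end{lemma}

\begin{proof}
Joins in $K^d$, like those in $\Sec(\pi)$, are unions. So by Theorem~\ref{t:BM}, the complete $\{-,\rest\}$-homomorphisms $\cA\to K^d$ correspond to the morphisms $\varphi\from\pi\to\pi_\cA$ with $\varphi^{-1}(a)\in K^d$ for every $a\in\cA$. This condition follows from \ref{M1}. It also implies \ref{M1}, since $s\subseteq\varphi^{-1}(\varphi[s])$.

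If $\varphi^{-1}$ preserves $\Omega$, then \ref{M2} holds for $R_\Omega$. Conversely, \ref{M2} says that the maps
\[\varphi^{-1}(\hat\Omega(c_1,\dots,c_n))\qquad\text{and}\qquad\hat R_X(\varphi^{-1}(c_1),\dots,\varphi^{-1}(c_n))\]
agree on $K_\cA^n$. Both are convergent on $(K_\cA^d)^n$. By Proposition~\ref{p:extension} they agree everywhere, and in particular on $\cA^n$.
\end{proof}

Taking $\cA=G(\cY)$ shows that a morphism $\varphi$ of set quotients is a morphism $\cX\to\cY$ exactly when $G\varphi\coloneqq\varphi^{-1}$ is a morphism $G(\cY)\to G(\cX)$. So simplicial quotients form a category, which we call $\cpx(\sigma)$. The lemma also shows that $G$ is a full and faithful contravariant functor.

\begin{theorem}\label{t:adj}
For every $\sigma$, the assignment $F$ extends to a left adjoint of the functor
\[G\from\cpx(\sigma)^{\op}\to\atconv(\sigma).\]
The unit at $\cA$ is the directed completion $\cA\hookrightarrow\cA^d$. If $\cA$ has finite compatible joins, this is the compatible completion.
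\end{theorem}

\begin{proof}
Let $\eta_\cA\from\cA\hookrightarrow GF(\cA)$ be the inclusion given by \eqref{e:GF}. The bijection of Lemma~\ref{l:universal} is $\varphi\mapsto G\varphi\circ\eta_\cA$. So $\eta_\cA$ is a universal arrow from $\cA$ to $G$, and these arrows determine the left adjoint. The last sentence is part of Lemma~\ref{l:directed}.
\end{proof}

\begin{corollary}
The category $\cpx(\sigma)$ is dually equivalent to the category of directed complete algebras in $\atconv(\sigma)$. The compatibly complete algebras correspond to the simplicial quotients in which every finite section is a face.
\end{corollary}

\begin{proof}
The functor $G$ is full and faithful, and $\cA=\cA^d$ exactly when $\cA$ is directed complete. The algebra $K^d$ is compatibly complete exactly when it equals $\Sec(\pi)$.
\end{proof}

A set quotient with relations in the sense of \cite{BM2} becomes a simplicial quotient on taking all finite sections as faces and letting $R(s_1,\dots,s_n)$ be the relational image. Our functor $G$ then returns the algebra constructed in \cite{BM2}, by uniqueness of convergent extensions. So the duality of that paper is the restriction of ours to a full subcategory. Its left adjoint is $\cA\mapsto F(\cA^c)$.

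\section{Optimality of convergence}\label{s:optimal}

To ask for the weakest possible hypothesis on the operations, we must say which hypotheses are being compared. Fix an arity $n\ge1$. All algebras in this section are atomic and representable.

\begin{definition}
A \defn{test} on $\cA$ is a map $\cA^n\to\{0,1\}$. A \defn{type} is a class $\cT$ of tests closed under completely additive substitutions: if $t\in\cT$ is a test on $\cA$ and $u_1,\dots,u_n\from\cB\to\cA$ are completely additive, then $t\circ(u_1\times\dots\times u_n)\in\cT$.

An $n$-ary operation $\Omega$ \defn{has type} $\cT$ if, for every atom $x$, the truth value of $x\le\Omega(a_1,\dots,a_n)$ is a test in $\cT$. The category $\alg(\cT)$ consists of the algebras with one operation of type $\cT$, and their complete homomorphisms.
\end{definition}

Each of the following conditions defines a type: being completely additive, being finitely additive, preserving order, preserving or reversing order in each argument, and being convergent. So does the empty condition. In each case an operation has the type exactly when it satisfies the condition. From now on, \emph{$\cT$ is a type containing all completely additive tests}.

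The next lemma shows that a single ambiguity in extending a test rules out a reflection altogether.

\begin{lemma}\label{l:blowup}
Let $W$ be a set, and let $K$ be a family of finite subsets of $W$ that is closed under subsets and contains $\emptyset$ and the singletons. Suppose two tests $t_1,t_2\in\cT$ on $\pow(W)$ agree on $K^n$ and differ at $(W,\dots,W)$. Then the compatibly complete algebras are not reflective in $\alg(\cT)$. If $K$ contains every finite subset of $W$, neither are the directed complete algebras.
\end{lemma}

\begin{proof}
For an infinite cardinal $\kappa$, let $Y$ be the disjoint union of $W$, $\{p_1,p_2\}$, and $\kappa$. Put $S_0=\{p_1,0\}$, and $S_\alpha=\{p_2\}\cup\{\beta\mid\beta<\alpha\}$ for $0<\alpha<\kappa$. On $\pow(Y)$ define
\[\Omega(U_1,\dots,U_n)=\{p_j\mid t_j(U_1\cap W,\dots,U_n\cap W)=1\}\cup\{\alpha<\kappa\mid\text{every $U_i$ meets $S_\alpha$}\}.\]
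This operation has type $\cT$: its tests at $p_1$ and $p_2$ arise by substitution, and its other tests are completely additive.

Let $\cA$ consist of the unions of a member of $K$ with none, one, or both of the blocks $\{p_1,p_2\}$ and $\kappa$. The tests $t_1,t_2$ agree on $K^n$, and each block meets every $S_\alpha$. Hence $\cA$ is a subalgebra of $(\pow(Y),\Omega)$ whose isomorphism type does not depend on $\kappa$. It is atomic and its joins are unions. So the inclusion is a complete homomorphism, and $\cA$ belongs to $\alg(\cT)$.

Suppose $r\from\cA\to\cB$ is a reflection of the kind in question. The inclusion factors as $g\circ r$ for a morphism $g\from\cB\to\pow(Y)$. The image of $g$ is closed under $-$ and $\Omega$. It is also closed under nonempty intersections, by Lemma~\ref{l:envelope}\ref{i:hom}, since $\cB=\cB^d$ is a downset of its envelope. The set $r[K]$ is pairwise compatible, and in the second case directed, so it has a join in $\cB$. Therefore $W\in g[\cB]$.

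Write $\Omega(U)$ for $\Omega(U,\dots,U)$. Then $\Omega(W)$ is $\{p_1\}$ or $\{p_2\}$, and either way $\{p_1\}\in g[\cB]$. Next,
\[\kappa-\Omega(\{p_1\})=[1,\kappa),\qquad\kappa\cap\Omega([\alpha,\kappa))=[\alpha+1,\kappa)\quad(0<\alpha<\kappa).\]
Taking intersections at limit ordinals, we find that $g[\cB]$ contains every interval $[\alpha,\kappa)$. So $|\cB|\ge\kappa$. As $\kappa$ was arbitrary, this is a contradiction.
\end{proof}

\begin{proposition}\label{p:obstruction}\leavevmode
\begin{enumerate}[(a)]
\item\label{i:nonconv} If $\cT$ contains a non-convergent test on a directed complete algebra, then neither the directed complete nor the compatibly complete algebras are reflective in $\alg(\cT)$.
\item\label{i:nonaff} Let $n=1$. If $\cT$ contains a test $t$ on a compatibly complete algebra such that neither $t$ nor $\neg t$ is completely additive, then the compatibly complete algebras are not reflective in $\alg(\cT)$.
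\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{i:nonconv}: say $t$, on $\cC$, violates \eqref{e:continuous} in its first argument, with the others fixed at $c_2,\dots,c_n$. Then for some truth value $\varepsilon$, the set $Z=\{a\mid t(a,c_2,\dots,c_n)=\varepsilon\}$ is not closed under directed joins. By Iwamura's lemma, every infinite directed set is the union of a chain of directed subsets of smaller cardinality (see \cite{Markowsky}). By induction on cardinality, a subset closed under joins of nonempty chains is therefore closed under directed joins. So there is a nonempty chain $W\subseteq Z$ with $\sum W\notin Z$. After passing to a cofinal subchain, we may assume that $t(w,e_2,\dots,e_n)$ is independent of $w\in W$ for each of the finitely many choices of $e_j\in\{0,c_j\}$.

Define completely additive maps $\pow(W)\to\cC$ as follows. Let $u(U)=\sum U$, and for $c\in\cC$ let $v_c(U)$ be $c$ if $U\ne\emptyset$ and $0$ otherwise. Fix $w_0\in W$, and put
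\[t_1=t\circ(u\times v_{c_2}\times\dots\times v_{c_n}),\qquad t_2=t\circ(v_{w_0}\times v_{c_2}\times\dots\times v_{c_n}).\]
The join of a nonempty finite subset of $W$ lies in $W$, so these tests agree on tuples of finite sets. They differ at $(W,\dots,W)$, so Lemma~\ref{l:blowup} applies.

For \ref{i:nonaff}: let $t'$ be whichever of $t$ and $\neg t$ vanishes at $0$. There is a set $W$, having a join, such that $t'(\sum W)\ne\bigvee t'[W]$. For $U\subseteq W$ put $u(U)=\sum U$. Put $v(U)=0$ if $t'$ vanishes on $U$, and otherwise let $v(U)$ be a fixed element at which $t'$ is $1$. Both maps are completely additive, and $t'(v(U))=\bigvee t'[U]$. So $t\circ u$ and $t\circ v$ agree on sets with at most one element and differ at $W$. Again Lemma~\ref{l:blowup} applies.
\end{proof}

\begin{theorem}\label{t:largest}
Let $\cT$ be a type containing the completely additive tests.
\begin{enumerate}[(a)]
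\item\label{i:largest} If the directed complete algebras, or the compatibly complete algebras, are reflective in $\alg(\cT)$ with injective unit, then every operation of type $\cT$ is convergent. Conversely, for the type of all convergent tests, the directed complete algebras are reflective with injective unit.
\item\label{i:affine} If $n=1$ and the compatibly complete algebras are reflective in $\alg(\cT)$ with injective unit, then for every operation $\Omega$ of type $\cT$, the symmetric difference $\Omega(a)\mathbin\triangle\Omega(0)$, computed in the envelope, is a completely additive function of $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
The converse in \ref{i:largest} is contained in Theorem~\ref{t:adj}. For the other assertions, let $r\from\cA\to\cB$ be an injective reflection and $x$ an atom of $\cA$. Choose an atom $y\le r(x)$ of $\cB$. For every $a\in\cA$, either $x\le a$ or $x\cdot a=0$, so $x\le a$ if and only if $y\le r(a)$. Hence the test of $\Omega^\cA$ at $x$ is obtained from the test of $\Omega^\cB$ at $y$ by substituting $r$ in each argument. By Proposition~\ref{p:obstruction}, the latter test is convergent, and in case \ref{i:affine} it or its negation is completely additive. These properties survive the substitution. Since joins and limits in $E(\cA)=\pow(\At(\cA))$ are computed atom by atom, both conclusions follow.
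\end{proof}

Part \ref{i:largest} says that convergence is the weakest type of hypothesis under which Theorem~\ref{t:adj} can hold, whatever dual category is used. Part \ref{i:affine} says that if one asks for the compatible completion even when finite joins are missing, then the only unary operations gained differ from completely additive maps by a constant.

Finally, the finitely additive operators of \cite{BKM} lie beyond the boundary.

\begin{corollary}
In the category of atomic representable algebras with one unary, finitely additive, compatibility preserving operator, and complete homomorphisms, the compatibly complete algebras are not reflective.
\end{corollary}

\begin{proof}
The test `$U$ is infinite' on $\pow(\mathbb N)$ is finitely additive and not convergent, so the proof of Proposition~\ref{p:obstruction}\ref{i:nonconv} applies. In the algebras $\cA$ and $\pow(Y)$ of Lemma~\ref{l:blowup}, any two elements are compatible. Their operators therefore preserve compatibility, and the argument takes place in the stated category.
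\end{proof}

\end{document}
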